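\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{The duality gap for the multi-stream Euler-Poisson system:
a short computation, a counterexample and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\markboth{}{}

\section*{Abstract}
Brenier and Moyano proposed a concave maximization problem for the initial
value problem of the gravitational multi-stream Euler-Poisson system. Their
main theorem asserts that there is no duality gap for a class of smooth
solutions. We replace their computation by one pointwise identity, which gives
in a few lines the value of their dual functional at their explicit test
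functions. However, the theorem itself is false as stated: we give a
counterexample, for arbitrarily short times, under each of their two
definitions of the dual value. We then add two terms to the Lagrangian and
deduce from the same identity that, for short times, there is no gap and every
smooth solution is recovered, with no ``absorbing'' assumption. A weight in
time removes the restriction to short times.

\section*{Introduction}
In \cite{BM}, Brenier and Moyano study the multi-stream pressure-less
Euler-Poisson system (MEPS)
\begin{equation}\label{meps}
\begin{gathered}
\partial_t c+\nabla\cdot(cv)=0,\qquad
\partial_t(cv)+\nabla\cdot(cv\otimes v)=cE,\\
1-\epsilon\nabla\cdot E=\int_a c .
\end{gathered}
\end{equation}
Here $\epsilon>0$, $(t,x)\in Q=[0,T]\times D$ with $D=\T^d$, and the label $a$
belongs to a compact metric space $\cA$ carrying a Borel probability measure,
for which $\int_a$ denotes the integral. We set $Q'=Q\times\cA$. Each stream
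has a concentration $c(t,x,a)\ge0$, a velocity $v(t,x,a)$ and a momentum
$q=cv$, while $E(t,x)$ does not depend on $a$. A function is called smooth
when it is continuous on $Q'$ together with all its derivatives in $(t,x)$.
A \emph{smooth solution} is a smooth triple $u^s=(c^s,v^s,E^s)$ solving
(\ref{meps}), with $c^s>0$, $v^s=\nabla\theta^s$ and $E^s=-\nabla\psi^s$ for
smooth $\theta^s,\psi^s$. We denote its initial data by $(c_0,q_0)$.

The method of \cite{BM} comes from Brenier's work on the Euler equations and on
conservation laws \cite{B1,B2}. One minimizes a cost among weak solutions,
which gives a value $I$, and exchanges the infimum with the supremum over test
functions, which gives a concave problem of value $J$. Theorem~4.1 of
\cite{BM} (we always refer to the arXiv text) concerns smooth solutions such
that
\begin{equation}\label{upper}
(T-t)\big(\nabla v^s+(\nabla v^s)^T\big)<\Id
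\end{equation}
and $v^s$ is \emph{weakly absorbing}: at each $(t,x)$, every vector of $\R^d$
equals $\int v^s(t,x,a)\lambda(da)$ for some measure $\lambda\ge0$. It asserts
that $I=J$ and that the dual problem is solved by the triple
$z^s=(\theta,A,\psi)$ given, with $\tau=T-t$, by
\begin{equation}\label{ansatz}
\theta=-\tau\Big(\psi^s-\frac{|v^s|^2}{2}\Big),\qquad
A=-\tau v^s,\qquad \psi=\partial_t(\tau\psi^s).
\end{equation}
We know of no other proof of this statement, and of no earlier correction.

Our aim was a simpler proof. \emph{The statement turns out to be false, so it
cannot be proved at full strength.} The value $J$ is defined in \cite{BM} as a
sup-inf and then identified with the value $J_K$ of an explicit maximization
problem. Theorem~\ref{gap} gives a solution which meets all the assumptions
and for which
\[
0=J<I<J_K .
\]
We prove two positive results instead, both from the single identity
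(\ref{key}). Theorem~\ref{value} contains what the computation of \cite{BM}
does establish: the explicit dual functional, evaluated at $z^s$, equals the
action of $u^s$. The proof computes no boundary term and does not use the
conservation of the total energy. Theorem~\ref{nogap} is a no-gap and recovery
theorem for \emph{all} smooth solutions, including single streams. It concerns
a modified Lagrangian, and its maximizer solves a linear equation instead of
being given by (\ref{ansatz}).

Several ideas are borrowed. Expanding around a smooth solution is the relative
entropy method of Dafermos \cite{Da} and DiPerna \cite{Di}. Finding the
maximizer from a linear backward problem is Brenier's argument for the Euler
equations \cite{B1}. The freedom to choose the convex cost is stressed by
Acharya \cite{Ac}, and the cost we add is a congestion term, as in variational
mean field games \cite{PS}. The exponential weight is due to Vorotnikov
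\cite{V1}, who has also applied it to barotropic, quantum and Korteweg fluids
\cite{V2}.

\section{Saddle-point and dual formulations of the initial value problem}
The unknown is a measurable triple $u=(c,v,E)$ with $c\ge0$,
$c(1+|v|^2+|E|)\in L^1(Q')$ and $E\in L^2(Q)$. The test functions are smooth
triples $z=(\theta,A,\psi)$, where $\psi=\psi(t,x)$, and
$\theta(t,x,a)\in\R$, $A(t,x,a)\in\R^d$ vanish at $t=T$. We carry along a
weight $w(t)>0$, \emph{which equals $1$ until Section~\ref{sec-nogap}}.
For $\xi,E\in\R^d$, put
\[
X=\partial_t+\xi\cdot\nabla+E\cdot\nabla_\xi,\qquad
h(\xi,E)=w\frac{|\xi|^2}{2}-\psi-X(\theta+A\cdot\xi),
\]
the dependence of $h$ on $(t,x,a)$ and $z$ being understood. The Lagrangian of
\cite{BM} is
\begin{equation}\label{L}
L(u,z)=BT+\int_Q\Big(\psi+\epsilon E\cdot\nabla\psi
+\epsilon w\frac{|E|^2}{2}\Big)+\int_{Q'}c\,h(v,E),
\end{equation}
where $BT=-\int_{D\times\cA}(c_0\theta+q_0\cdot A)|_{t=0}$. This is the action
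\[
S(u)=\int_{Q'}wc\frac{|v|^2}{2}+\int_Q\epsilon w\frac{|E|^2}{2}
\]
plus the weak form of (\ref{meps}) with data $(c_0,q_0)$, which is linear in
$z$. Hence
\begin{equation}\label{weak}
L(u,z)=S(u)\quad\text{for all $z$, if $u$ is a weak solution,}
\end{equation}
and $\sup_zL(u,z)=+\infty$ otherwise. The primal and dual values are
\[
I=\inf_u\sup_zL(u,z)\ \ge\ J=\sup_z\inf_uL(u,z).
\]

The function $h$ is quadratic in $\xi$, with Hessian
$M=w\,\Id-\nabla A-\nabla A^T$. If $M>0$, it is minimal at
$\xi=M^{-1}(\partial_tA+\nabla\theta)$, and
\begin{equation}\label{eta}
\begin{gathered}
\min_\xi h(\xi,E)=\eta-A\cdot E,\\
\eta=-\tfrac12(\partial_tA+\nabla\theta)\cdot
M^{-1}(\partial_tA+\nabla\theta)-\partial_t\theta-\psi .
\end{gathered}
\end{equation}
The explicit problem of \cite[Theorem 3.1]{BM} consists in maximizing
\begin{equation}\label{G}
G(z)=BT+\int_Q\Big(\psi+\epsilon\inf\Big\{E\cdot\nabla\psi+\frac{|E|^2}{2}
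\;:\;A\cdot E\le\eta\ \ \forall a\Big\}\Big)
\end{equation}
over the \emph{admissible} $z$, those for which $M\ge0$ and $\eta\ge0$. We call
its value $J_K$. (We shall only evaluate $G$ when $M>0$.)

\section{Expansion around a smooth solution}
Fix a smooth solution $u^s$ and let $\cD=\partial_t+v^s\cdot\nabla$, so that
$\cD v^s=E^s$. Set
\[
y=\xi-v^s,\qquad e=E-E^s,\qquad \phi=\theta+A\cdot v^s .
\]
Then $\theta+A\cdot\xi=\phi+A\cdot y$. The operator $X$ acts on functions of
$(t,x,a)$ as $\cD+y\cdot\nabla$, and $Xy=e-(y\cdot\nabla)v^s$. Since
$\nabla v^s$ is symmetric, the Leibniz rule gives, for every $z$,
\begin{equation}\label{key}
h(\xi,E)=\alpha+\beta\cdot y+\tfrac12\,y\cdot My-A\cdot e,
\end{equation}
where
\[
\alpha=w\frac{|v^s|^2}{2}-\psi-\cD\phi,\qquad
\beta=wv^s-\nabla\phi-\cD A+(A\cdot\nabla)v^s .
\]

For $z=z^s$, the condition $M>0$ reads
\begin{equation}\label{lower}
(T-t)\big(\nabla v^s+(\nabla v^s)^T\big)>-\Id .
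\end{equation}
This is the condition actually used in the proof in \cite{BM}, so that
(\ref{upper}) has the wrong sign. The sign is not the reason for the failure
of the theorem: our counterexample satisfies both inequalities.

\begin{Theorem}\label{value}
Let $u^s$ be a smooth solution satisfying (\ref{lower}), and let $z^s$ be given
by (\ref{ansatz}).

(i) There is no duality gap when $E$ is frozen at $E^s$:
\[
\inf_{c,v}\sup_zL(c,v,E^s,z)=\sup_z\inf_{c,v}L(c,v,E^s,z)=S(u^s),
\]
and the outer supremum is attained at $z^s$.

(ii) If $v^s$ is weakly absorbing, then $G(z^s)=S(u^s)$, and $z^s$ is
admissible if and only if $E^s\equiv0$.
\end{Theorem}

\subsection*{Proof of Theorem \ref{value}}
For $z^s$ we have $A=-\tau v^s$ and $\phi=-\tau H$, where
$H=\psi^s+|v^s|^2/2$ satisfies $\cD H=\partial_t\psi^s$ and
$\nabla H=(v^s\cdot\nabla)v^s-E^s$. Thus
\begin{align*}
\alpha&=\tfrac12|v^s|^2-(\tau\partial_t\psi^s-\psi^s)
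-(H-\tau\partial_t\psi^s)=0,\\
\beta&=v^s+\tau\nabla H-(v^s-\tau E^s)-\tau(v^s\cdot\nabla)v^s=0,
\end{align*}
and (\ref{key}) becomes
\begin{equation}\label{square}
h(\xi,E)=\tfrac12\,y\cdot My+\tau v^s\cdot e .
\end{equation}
In particular $h(\xi,E^s)\ge0=h(v^s,E^s)$. With (\ref{weak}), this gives
\[
L(c,v,E^s,z^s)\ge L(u^s,z^s)=S(u^s)=L(u^s,z)
\]
for all $c,v,z$, which proves (i).

By (\ref{eta}) and (\ref{square}), $\eta-A\cdot E=\tau v^s\cdot e$. So, for
$t<T$, the constraint in (\ref{G}) says that $v^s\cdot e\ge0$ for all $a$.
Writing $-e=\int v^s\lambda(da)$, we get $-|e|^2\ge0$. Hence $E^s$ is the only
vector satisfying the constraint, and $G(z^s)=L(u^s,z^s)=S(u^s)$. Finally,
$\eta\ge0$ means that $E=0$ satisfies the constraint everywhere, that is
$E^s\equiv0$.
\qed

\section{A duality gap}
The constraint $A\cdot E\le\eta$ arises in \cite{BM} from the minimization of
$c(\eta-A\cdot E)$ over $c\ge0$, which gives $-\infty$ when the constraint
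fails. But the next operation is an \emph{infimum} in $E$, so these values of
$E$ cannot be discarded. For this reason $G(z)$ is not $\inf_uL(u,z)$, and
Theorem~\ref{value}(ii) gives no lower bound for $I$.

\begin{Theorem}\label{gap}
Let $d=1$, $\cA=\T$ with the Lebesgue measure, $\epsilon>0$ and
$0<T<1/(4\pi)$. There is a weakly absorbing smooth solution, satisfying
(\ref{upper}) and (\ref{lower}), for which
\[
0=J<I<\frac T4\le J_K\qquad\text{and}\qquad \inf_uL(u,z^s)=-\infty .
\]
\end{Theorem}

\subsection*{Proof of Theorem \ref{gap}}
\subsubsection*{Step 1}
Let $V_0(r)=\sin2\pi r$ and $C_0=1+V_0/2$. For $t\le T$, the map
$r\mapsto r+tV_0(r)$ is a diffeomorphism of $\T$, and
\[
V(t,r+tV_0(r))=V_0(r),\qquad C(t,r+tV_0(r))=\frac{C_0(r)}{1+tV_0'(r)}
\]
define a smooth solution of $\partial_tC+\partial_x(CV)=0$,
$\partial_tV+V\partial_xV=0$. Superpose all its translates:
\[
c^s=C(t,x-a),\qquad v^s=V(t,x-a),\qquad E^s=0,\qquad\psi^s=0 .
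\]
We have $\int_ac^s=\int C_0=1$. Moreover $v^s$ is the gradient of a periodic
function, because $\int V\,dx=\int V_0(1+tV_0')\,dr=0$. So $u^s$ is a smooth
solution. It is weakly absorbing, since $v^s(t,x,\cdot)$ takes both values
$\pm1$. Both (\ref{upper}) and (\ref{lower}) follow from
\[
2(T-t)|\partial_xv^s|\le\frac{4\pi(T-t)}{1-2\pi t}<1 .
\]
At all times, the total momentum is $\int C_0V_0=1/4$ and the kinetic energy is
$\int C_0V_0^2/2=1/4$. By Theorem~\ref{value}(ii), $z^s$ is admissible and
$J_K\ge G(z^s)=S(u^s)=T/4$.

\subsubsection*{Step 2}
The primal problem does not require $E$ to be a gradient. So we may slow the
fluid down with a constant field $E=-b$, by setting
\[
c=c^s(t,x+bt^2/2,a),\qquad v=v^s(t,x+bt^2/2,a)-bt .
\]
This smooth triple $u$ solves (\ref{meps}) with the same initial data, and
\[
S(u)=\int_0^T\Big(\frac14-\frac{bt}{4}+\frac{b^2(t^2+\epsilon)}{2}\Big)dt .
\]
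Taking $b>0$ small, we get $I<T/4$.

\subsubsection*{Step 3}
Suppose that $A\ne0$ at some point. For a suitable constant $E$, the function
$h(0,E)=-\psi-\partial_t\theta-A\cdot E$ is negative near this point. Take
$v=0$ and $c=1+N\chi$, where $\chi\ge0$ is a smooth bump supported there.
Letting $N\to\infty$ gives $\inf_uL(u,z)=-\infty$. This applies to $z^s$.

If $A\equiv0$, take $u=(c_0,0,0)$. It has zero action and solves the first and
third equations of (\ref{meps}), so $L(u,z)=0$. Thus $J\le0$, and the choice
$z=0$ shows that $J=0$.

\subsubsection*{Final step}
Let $u$ be any weak solution. For almost every $t$, the equation
$\int_ac=1-\epsilon\partial_xE$ shows that $E(t,\cdot)$ is absolutely
continuous, that $\int_{D\times\cA}c=1$, and that
$\int_{D\times\cA}cE=\int_DE$. Testing the momentum equation with $A=\tau$ and
using the Cauchy-Schwarz inequality, we find
\[
\frac T4=\int_{Q'}cv-\int_Q\tau E
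\le\Big(\sqrt T+\sqrt{T^3/(3\epsilon)}\Big)\sqrt{2S(u)} .
\]
Hence $I>0$.
\qed

\section{A corrected ``no duality-gap'' result}\label{sec-nogap}
Steps 2 and 3 point to two defects: nothing forces $E$ to be a gradient, and
nothing controls the product $cA\cdot E$. We add one term for each. Fix
$\kappa>0$ and $w=\exp(-\gamma t)$ with $\gamma\ge0$. Require $c\in L^2(Q')$,
introduce a smooth divergence-free test field $W(t,x)$, and set
\begin{equation}\label{Ltilde}
\widetilde L(u,z,W)=L(u,z)+\int_Q\epsilon W\cdot E
+\int_{Q'}\kappa w\frac{c^2}{2}.
\end{equation}
Like $L$, this Lagrangian involves the solution only through $(c_0,q_0)$. The
value $\widetilde I=\inf_u\sup_{z,W}\widetilde L$ is the infimum of
\[
\widetilde S(u)=S(u)+\int_{Q'}\kappa w\frac{c^2}{2}
\]
over the weak solutions for which $E$ is a gradient. The dual problem
$\widetilde J=\sup_{z,W}\inf_u\widetilde L$ is concave, since $\widetilde L$ is
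affine in $(z,W)$.

Call $(z,W)$ \emph{regular} if, on $Q'$,
\begin{equation}\label{regular}
M>0,\qquad |A|<w\sqrt{\kappa\epsilon}.
\end{equation}
On this convex set the dual functional is explicit. Indeed, by (\ref{eta}), the
pointwise minimization in $v$ and $c\ge0$ gives
\begin{equation}\label{recover}
v=M^{-1}(\partial_tA+\nabla\theta),\qquad
c=\frac{(A\cdot E-\eta)_+}{\kappa w},
\end{equation}
and leaves $\inf_u\widetilde L=BT+\int_Q(\psi+\min_{E\in\R^d}g(E))$, where
\[
g(E)=\epsilon E\cdot(\nabla\psi+W)+\epsilon w\frac{|E|^2}{2}
-\int_a\frac{(A\cdot E-\eta)_+^2}{2\kappa w}.
\]
By (\ref{regular}), $g$ is strongly convex, uniformly on $Q$, so its minimum
point is unique and continuous in $(t,x)$. Therefore
$\widetilde L(\cdot,z,W)$ has exactly one minimizer $(c,cv,E)$, up to null
sets.

\begin{Theorem}\label{nogap}
Let $u^s$ be any smooth solution of the MEPS on $[0,T_0]$ and let $\kappa>0$.
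There are $T_*>0$ and $\gamma_*\ge0$ with the following property. Let
$0<T\le T_0$ and $\gamma\ge0$, and assume that $T\le T_*$ or
$\gamma\ge\gamma_*$. Then
\[
\widetilde I=\widetilde J=\widetilde S(u^s)
\]
and the dual problem has a regular maximizer. Moreover, $u^s$ is recovered
(almost everywhere) from any regular maximizer: $E^s$ is the minimum point of
$g$, and $(c^s,v^s)$ is given by (\ref{recover}).
\end{Theorem}

\begin{rem}
For short times no weight is needed, and $\kappa$ can be arbitrarily small. But
neither new term in (\ref{Ltilde}) can be dropped, whatever $\gamma$ is, as the
proof of Theorem~\ref{gap} shows. Without $W$, the competitor of Step~2 still
has a lower cost than $u^s$ for small $b$, since it has the same
$\int_{D\times\cA}c^2$. With $\kappa=0$, Step~3 still gives $\widetilde J=0$,
whereas $\widetilde I\ge\exp(-\gamma T)I>0$.
\end{rem}

\subsection*{Proof of Theorem \ref{nogap}}
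\subsubsection*{Step 1}
Assume that $(z,W)$ is regular and that, in the notation of (\ref{key}),
\begin{equation}\label{stat}
\alpha=-\kappa wc^s,\qquad\beta=0,\qquad
\epsilon(\nabla\psi+W+wE^s)=\int_ac^sA .
\end{equation}
Put $n=c-c^s$, $y=v-v^s$, $e=E-E^s$ and insert (\ref{key}) in (\ref{Ltilde}).
By (\ref{stat}) the linear terms cancel, and there remains
\[
\widetilde L(u,z,W)-\widetilde L(u^s,z,W)
=\int_{Q'}\Big(\frac c2\,y\cdot My+\frac{\kappa w}{2}n^2-nA\cdot e
+\frac{\epsilon w}{2}|e|^2\Big).
\]
The integrand is nonnegative by (\ref{regular}). Also,
$\widetilde L(u^s,\cdot,\cdot)$ is identically $\widetilde S(u^s)$, by
(\ref{weak}) and because $E^s$ is a gradient. Hence
\[
\widetilde S(u^s)=\inf_u\widetilde L(u,z,W)\le\widetilde J\le\widetilde I
\le\widetilde S(u^s).
\]
So there is no gap and $(z,W)$ is a maximizer. For any maximizer $(z',W')$ we
then have
$\widetilde L(u^s,z',W')=\widetilde J=\inf_u\widetilde L(u,z',W')$.
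If $(z',W')$ is regular, $u^s$ is thus the unique minimizer described before
the theorem. It remains to find a regular solution of (\ref{stat}).

\subsubsection*{Step 2}
Let $\Delta^{-1}$ be the inverse of the Laplacian on functions of zero mean.
Given $A$, set
\[
\psi=w\psi^s+\epsilon^{-1}\Delta^{-1}\nabla\cdot\int_ac^sA .
\]
The last equation of (\ref{stat}) then defines $W$, and $\nabla\cdot W=0$. The
first two equations become a linear system for $Z=(A,\phi)$,
\begin{equation}\label{adjoint}
\cD Z=B(t)Z+wF,\qquad Z|_{t=T}=0,
\end{equation}
where $F=(v^s,\ |v^s|^2/2+\kappa c^s-\psi^s)$ and
\[
B(t)Z=\Big((A\cdot\nabla)v^s-\nabla\phi,\
-\epsilon^{-1}\Delta^{-1}\nabla\cdot\int_ac^sA\Big).
\]
Fix an integer $k>d/2+1$ and let
$\mathcal X=C(\cA;H^k(D)^d\times H^{k+1}(D))$. Since $\nabla$ loses one
derivative and $\Delta^{-1}\nabla\cdot$ gains one, $B(t)$ is bounded on
$\mathcal X$ and depends continuously on $t\in[0,T_0]$. Let $U(t,r)$ be the
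composition with the flow of $v^s(\cdot,\cdot,a)$ from time $t$ to time $r$.
As this flow is smooth, $U$ is uniformly bounded and strongly continuous on
$\mathcal X$ for $t,r\in[0,T_0]$. Integrated along the flow, (\ref{adjoint}) is
the linear Volterra equation
\[
Z(t)=-\int_t^TU(t,r)\big(B(r)Z(r)+w(r)F(r)\big)\,dr .
\]
By Picard iteration it has a unique solution in $C([0,T];\mathcal X)$. Since
$k$ is arbitrary, $Z$ is smooth in $x$, and then in $t$ by the equation. With
$\theta=\phi-A\cdot v^s$, we obtain test functions satisfying (\ref{stat}).

\subsubsection*{Final step}
The Volterra equation gives
$\|Z(t)\|_{\mathcal X}\le K\int_t^T(\|Z(r)\|_{\mathcal X}+w(r))\,dr$. By
Gronwall's lemma and the embedding $H^k\subset C^1$,
\[
|A|+2|\nabla A|\le K'w(t)\int_0^T\exp\big((K-\gamma)r\big)\,dr
\quad\text{on }Q',
\]
where $K$ and $K'$ depend neither on $T\le T_0$ nor on $\gamma$. The integral
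is at most $T\exp(KT)$, and at most $1/(\gamma-K)$ if $\gamma>K$. So the
right-hand side is smaller than $w(t)\min(1,\sqrt{\kappa\epsilon})$ as soon as
$T$ is small or $\gamma$ is large. This gives (\ref{regular}).
\qed

\end{document}
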